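# Existence and non-existence of minimal Killing graphs over unbounded convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi\colon\mathbb E\to M$ be a Killing submersion whose fibers have infinite length, and let $\mu$ be the length of the Killing field. We solve the Dirichlet problem for minimal graphs over large classes of unbounded domains that are convex for $\mu^2ds_M^2$, with no restriction on the boundary values or on the bundle curvature. These include the domains whose minimizing lines all meet a compact set, and all convex domains when this metric is complete with non-negative curvature. We show that convexity alone is not sufficient, even in a product $M\times\mathbb R$. We also construct a Killing submersion over a complete plane that has no entire minimal graph. Finally, we obtain a Collin–Krust type estimate with optimal constant.

## 1. Introduction

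H. Rosenberg and R. Sa Earp [RS] solved the Dirichlet problem for the minimal surface equation over convex planar domains lying in a strip or a sector. P. Collin and R. Krust [CK] continued the study of unbounded planar domains and estimated the growth of the difference of two solutions. Existence theorems followed in $\mathbb H^2\times\mathbb R$ [ST] and in the Heisenberg group [NST]. In [NST, Theorem 4.3], the data on a half-plane are required to be bounded.

For a general Killing submersion, A. Del Prete [D, Theorem 3.4] proved existence over convex domains contained in an admissible wedge or strip. Admissibility provides Jenkins–Serrin barriers on an exhaustion of the domain. It fails for half-planes of $\mathbb R^2$ and for wedges of $\mathbb H^2$.

The extreme case $\Omega=M$ asks for an entire minimal graph. Whether one always exists over a non-compact base is stated as an open question in [DMN, §2.1]. J. M. Manzano [Ma, Question 6.1] conjectured an affirmative answer to the dual Lorentzian problem, and noted that it was open even in Minkowski space $\mathbb L^3$. Del Prete, Lee and Manzano [DLM] solved it in $\mathbb L^3$ for bounded mean curvature functions with bounded gradient.

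The natural question is whether convexity alone is enough. We prove that it is enough in wide generality, but not always.

We call $\mu^2ds_M^2$ the *$\mu$-metric*, and use the following terms.

- A domain $\Omega\subseteq M$ is *$\mu$-convex* if its boundary is properly embedded and piecewise smooth, with non-negative $\mu$-geodesic curvature towards $\Omega$ and interior angles in $(0,\pi]$. The boundary may be empty or disconnected.
- A function $\varphi$ on $\partial\Omega$ is *piecewise continuous* if it is continuous outside a closed discrete set, where it has finite one-sided limits.
- A *minimal extension* of $\varphi$ is a minimal graph over $\Omega$, locally bounded in $\overline\Omega$, that takes the value $\varphi$ at each continuity point.
- A *$\mu$-line* is a maximal $\mu$-geodesic, possibly closed, that lies in $\overline\Omega$ and whose compact arcs are shortest among the homologous curves of $\overline\Omega$ with the same endpoints.

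**Theorem 1.1.** *Let $\pi\colon\mathbb E\to M$ be a Killing submersion whose fibers have infinite length, and let $\Omega\subseteq M$ be a $\mu$-convex domain with non-compact closure. Assume one of the following:*

(a) *some compact set meets every $\mu$-line of $\overline\Omega$;*

(b) *the $\mu$-metric is complete and has non-negative curvature;*

(c) *the $\mu$-metric is a Hadamard metric with the visibility property (for instance, its curvature is at most a negative constant), and $\partial\Omega$ has finitely many components.*

*Then every piecewise continuous function on $\partial\Omega$ has a minimal extension.*

Case (a) contains [D, Theorem 3.4] (see Remark 4.1) and puts no restriction on the topology of $\Omega$. Case (b) includes half-planes in the Heisenberg group with arbitrary data. Case (c) includes the convex domains with finitely many boundary components in $\mathbb H^2\times\mathbb R$ and $\widetilde{\mathrm{SL}}_2(\mathbb R)$. For $\Omega=M$, all three cases give entire minimal graphs with arbitrary bundle curvature. We claim no novelty for Euclidean space.

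**Theorem 1.2.** *There is a complete metric $g$ on $\mathbb R^2$, for which $\{x=0\}$ is a geodesic, with the following properties.*

(a) *In the product $(\mathbb R^2,g)\times\mathbb R$, the function $\varphi(0,y)=e^{3y}$ has no minimal extension over $\{x>0\}$.*

(b) *Some Killing submersion over $(\mathbb R^2,g)$, with $\mu\equiv1$ and fibers of infinite length, has no entire minimal graph.*

So the question in [DMN] has a negative answer. Manzano's conjecture turns out to be true in $\mathbb L^3$ and false in general:

**Corollary 1.3.** *Let $M$ be a complete Riemannian plane whose curvature is non-negative, or at most a negative constant. Then every $H\in C^\infty(M)$ is the mean curvature of an entire spacelike graph in $(M\times\mathbb R,\,ds_M^2-dz^2)$. This fails for $M=(\mathbb R^2,g)$.*

We do not characterize all the domains on which the problem is always solvable. In particular, we leave (c) open when $\partial\Omega$ has infinitely many components.

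In place of global barriers, we use topological arguments to select the data on the artificial boundary of an exhaustion. The flux form we work with comes from Jenkins and Serrin [JS]. Our calibrated lines are a weak version of the divergence lines of Mazet [Mz], developed for Killing submersions in [DMN].

Section 2 fixes the notation. Section 3 derives from the Borsuk–Ulam theorem a local estimate valid in every $\mu$-convex domain. Theorem 1.1 is proved in Section 4, and Theorem 1.2 and Corollary 1.3 in Section 5. Section 6 sharpens the Collin–Krust type estimates of [D].

## 2. Preliminaries and notation

The surface $M$ is connected and oriented. A global section identifies $\mathbb E$ with $M\times\mathbb R$, endowed with the metric $ds_M^2+\mu^2(dz-\theta)^2$. Any smooth 1-form $\theta$ can occur. Until Section 6, *all metric notions refer to the $\mu$-metric*. Put $\sigma=\mu^{-2}$. The graph of $u$ is minimal if and only if its flux form
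$$\alpha_u=\frac{*(du-\theta)}{\sqrt{\sigma^2+|du-\theta|^2}}$$
is closed. Note that $|\alpha_u|<1$.

A *polygon* is a relatively compact domain bounded by finitely many regular arcs of non-negative geodesic curvature. Reentrant corners are allowed. We use the following results of [DMN], most of which are also recalled in [D, §2].

- **(F1)** Over a polygon, piecewise continuous data are attained, outside finitely many points, by a unique minimal graph (Theorem 6.4, with no infinite values).
- **(F2)** Two minimal graphs over a relatively compact piecewise regular domain are ordered if they extend continuously, with ordered values, to all but finitely many boundary points (Proposition 4.2).
- **(F3)** Every relatively compact open set carries a minimal graph (Lemma 2.1).
- **(F4)** A bounded sequence of minimal graphs has a subsequence converging smoothly on compact subsets (the Compactness Theorem).
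- **(F5)** $d(u-v)\wedge(\alpha_u-\alpha_v)\ge0$, with equality only where $du=dv$ (Lemma 2.7).

Thus the solutions in (F1) are bounded. They depend continuously on the data, both uniformly and smoothly on compact subsets.

A *calibration* on a subdomain of $\Omega$ is a closed measurable 1-form $\beta$ with $|\beta|\le1$. Locally it has a Lipschitz primitive, which extends to the boundary. Hence it can be integrated along rectifiable curves in the closure. Calibrations are weakly compact, and weak convergence amounts to locally uniform convergence of normalized primitives. The *slack* of an oriented curve $c$ is $\operatorname{Length}(c)-\int_c\beta\ge0$. We say that $\beta$ *calibrates* $c$ if every compact arc of $c$ has zero slack.

Fix $\Omega$ and $\varphi$. Exhaust $\Omega$ by polygons $\Omega_1\subset\Omega_2\subset\cdots$, and let $\Gamma_n$ be the closure of $\Omega\cap\partial\Omega_n$. We arrange that:

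- $\overline\Omega_n\cap\Gamma_{n+1}=\emptyset$;
- each compact subset of $\overline\Omega$ eventually lies in $\overline\Omega_n\setminus\Gamma_n$;
- $\partial\Omega_1$ contains an arc of $\partial\Omega$, if $\partial\Omega\neq\emptyset$.

Let $\mathcal S_n$ be the set of bounded minimal graphs over $\Omega_n$ that take the value $\varphi$ at all but finitely many points of $\partial\Omega_n\setminus\Gamma_n$. By restriction, $\mathcal S_{n+1}\subset\mathcal S_n$. Let $\varphi_n$ equal $\varphi$ on $\partial\Omega_n\setminus\Gamma_n$ and $0$ on $\Gamma_n$.

Since $t^2/\sqrt{\sigma^2+t^2}\ge t-\sigma$, we have
$$0\le |du|\,dA-du\wedge\alpha_u\le(\sigma+2|\theta|)\,dA.\tag{2.1}$$
Put $C_n=\int_{\Omega_n}(\sigma+2|\theta|)\,dA$ and $C_n'=C_n+2\int_{\partial\Omega_n}|\varphi_n|\,ds$.

**Lemma 2.1.** *Let $w$ be piecewise continuous on $\partial\Omega_n$, let $\Lambda>0$, and let $u$ be the minimal graph with data $\varphi_n+\Lambda w$. Then every calibration $\beta$ on $\Omega_n$ satisfies*
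$$\int_{\partial\Omega_n}w\,(\alpha_u-\beta)\ge-C_n'/\Lambda .$$

*Proof.* By (2.1), $du\wedge(\alpha_u-\beta)\ge-(\sigma+2|\theta|)\,dA$. Apply Stokes' theorem on inner approximations of $\Omega_n$. Along their boundaries, $u$ converges boundedly and almost everywhere to its data, while the restrictions of $\alpha_u-\beta$ converge weakly-$*$. Hence $\int_{\partial\Omega_n}(\varphi_n+\Lambda w)(\alpha_u-\beta)\ge-C_n$, and the claim follows. ∎

We use Stokes' theorem up to the boundary in the same way below.

**Lemma 2.2.**

(i) *If $u\in\mathcal S_n$ and $q\in\partial\Omega_n\setminus\Gamma_n$, the cluster values of $u$ at $q$ lie between the one-sided limits of $\varphi$.*

(ii) *A sequence in $\mathcal S_{n+1}$ with bounded oscillation subconverges on $\Omega_n$ to an element of $\mathcal S_n$, after subtracting constants if $\partial\Omega=\emptyset$.*

(iii) *If $u\in\mathcal S_n$, then $\alpha_u$ calibrates no non-trivial arc in $\overline\Omega_n\setminus\Gamma_n$.*

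*Proof.* (i) Let $b$ exceed both limits, let $\delta>0$, and let $v_0$ be a minimal graph near $q$ with $v_0(q)=0$. Take a small geodesic triangle that contains $\Omega$ near $q$ and whose base lies on a supporting geodesic, with $q$ interior to the base. We may assume $|v_0|<\delta$ and $\varphi<b$ in the triangle. Solve (F1) with data $v_0+b+\delta$ on the base and $v_0+B$ on the other sides. For large $B$, (F2) shows that the solution lies above $u$. Hence $\limsup_q u\le b+\delta$. The lower bound is analogous.

(ii) The sequence is bounded, say by $B$. It lies between the solutions on $\Omega_n$ with data $\varphi$ on $\partial\Omega$ and $\pm B$ on $\Gamma_n$. Now use (F4).

(iii) Since $|\alpha_u|<1$, such an arc lies in $\partial\Omega$. Shrink it to a side $A$ of a small polygon $D\subset\Omega_n$, with $u$ continuous on $\overline D$. Orient $A$ as part of $\partial D$, and choose $s=\pm1$ so that $s\int_A\alpha_u=\operatorname{Length}(A)$. Let $v$ have data $u+s$ on $A$ and $u$ on the rest of $\partial D$. By (F5),
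$$0<\int_Dd(v-u)\wedge(\alpha_v-\alpha_u)=s\int_A(\alpha_v-\alpha_u)\le0,$$
a contradiction. ∎

## 3. A local estimate in arbitrary convex domains

Fix $m$ and put $V=\Omega_{m+1}$. Let $n\ge m+2$ and $0<\epsilon\le1/6$. We denote by $\mathcal G(n,\epsilon)$ the set of pairs $(w,\beta)$ such that $w\in C^\infty(\overline\Omega_n)$ vanishes near $\partial\Omega$, $\beta$ is a calibration on $\Omega_n$, and
$$\int_{\Omega_n}(|dw|\,dA-dw\wedge\beta)\le\epsilon,\qquad\int_Vdw\wedge\beta\ge1-\epsilon.\tag{3.1}$$
We give $w$ the uniform topology and $\beta$ the weak topology.

This set is invariant under $(w,\beta)\mapsto(-w,-\beta)$, and it is convex in each variable separately. Restriction maps $\mathcal G(n',\epsilon')$ into $\mathcal G(n,\epsilon)$ whenever $n'\ge n$ and $\epsilon'\le\epsilon$.

**Lemma 3.1.** *Given $n$ and $\epsilon$, there are $R>0$ and a smooth Lipschitz function $T\colon\mathbb R\to\mathbb R$ such that $(T(u),\alpha_u)\in\mathcal G(n,\epsilon)$ for every $u\in\mathcal S_{n+1}$ with $\operatorname{osc}_{\Omega_m}u\ge R$.*

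*Proof.* Let $b=1+\sup|\varphi_{n+1}|$. Choose $T$ vanishing on $[-b,b]$, with $0\le T'\le\epsilon/C_n$, and with $T'(t)=\epsilon/C_n$ for $|t|\ge b+1$. By Lemma 2.2(i), $T(u)$ vanishes near $\partial\Omega\cap\overline\Omega_n$. The first inequality in (3.1) follows from (2.1). The second follows once $\int_V|dT(u)|\,dA\ge1$.

Choose $r>0$ smaller than the distance from $\overline\Omega_m$ to $\Gamma_{m+1}$. Take it so small that every simple loop of $\Omega$ that meets $\Omega_m$ and has length less than $r$ bounds a disk in $V$. By (F2) and (F3), there is a constant $C=C(V)$ such that $|u-t|\le C$ in such a disk whenever $u=t$ on its boundary.

Take $p,q\in\Omega_m$ with $u(p)-u(q)\ge R-1$. Let $t\in(u(q)+C,\,u(p)-C)$ be a regular value with $|t|>b+1$. Suppose that $\{u=t\}\cap V$ has length less than $r$. Then each component of the level set that meets $\Omega_m$ bounds one of these disks, and the disk contains neither $p$ nor $q$. A generic path from $q$ to $p$ in $\Omega_m$ then crosses the level set an even number of times, which is impossible. By the co-area formula,
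$$\int_V|dT(u)|\,dA\ge\frac{\epsilon r}{C_n}\,(R-2C-2b-3),$$
which is at least $1$ for large $R$. ∎

We orient level curves of $w$ by the positive rotation of $\nabla w$. A component of a level set is *essential* if it is not a loop contractible in $\Omega$.

**Lemma 3.2.** *Let $(w_k,\beta_k)\in\mathcal G(n_k,\epsilon_k)$, where $n_k\to\infty$, $\epsilon_k\to0$ and $\beta_k\rightharpoonup\beta$. There are regular levels $\{w_k=t_k\}$, with $t_k\ne0$ and transverse to $\Gamma_{n_k}$, such that:*

(i) *their total slack tends to $0$, and each has an essential component meeting $V$;*

(ii) *any sequence of essential components meeting a fixed compact set subconverges to a $\mu$-line calibrated by $\beta$.*

*In particular, $\beta$ calibrates a $\mu$-line.*

*Proof.* We omit the index $k$. Let $s(t)$ be the total slack of $\{w=t\}$, and let $l(t)$ be its length in $V$. The co-area formula and (3.1) give $\int s\,dt\le\epsilon$ and $\int l\,dt\ge1/2$. So there is a generic $t\neq0$ with $s(t)<3\epsilon\, l(t)$.

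Fix a cut-off function $0\le\chi\le1$ that equals $1$ on $V$ and is supported in $\overline\Omega_{m+2}\setminus\Gamma_{m+2}$. One of the sets $\{w>t\}$, $\{w<t\}$ stays away from $\partial\Omega$. Applying Stokes' theorem to $\chi\beta$ on that set gives $l(t)\le s(t)+\int|d\chi|\,dA$. Hence $s(t)\le6\epsilon\int|d\chi|\,dA$.

Some component $c$ has slack less than $3\epsilon\operatorname{Length}(c\cap V)$. It meets $V$. It is essential, because the slack of a contractible loop equals its length. This proves (i).

For (ii), parametrize the components by arc length from a point of the compact set, periodically if they are closed. The closed ones have length bounded below. The others end on $\Gamma_{n_k}$, which leaves every compact set. Hence the slack tends to zero on bounded parameter intervals.

By the Arzelà–Ascoli theorem and the convergence of primitives, a subsequence converges near the parameter $0$ to a unit speed curve calibrated by $\beta$. This curve is locally shortest in the locally convex set $\overline\Omega$, so it is a geodesic. Repeating the argument along it gives convergence on its whole maximal interval. The limit lies in $\overline\Omega$ and is calibrated by a closed form, so it is a $\mu$-line. ∎

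The next result needs no hypothesis beyond convexity. The induction in its proof is the usual one from the theory of the $\mathbb Z_2$-index.

**Proposition 3.3.** *For every $m$,*
$$\sup_{n\ge m}\ \inf_{u\in\mathcal S_n}\operatorname{osc}_{\Omega_m}u<\infty .$$

*Proof.* The infimum is non-decreasing in $n$. Suppose that it tends to infinity. We claim that for all $k$, $n$ and $\epsilon$ there is a continuous odd map $\mathbb S^k\to\mathcal G(n,\epsilon)$.

By Lemma 3.1 the sets $\mathcal G(n,\epsilon)$ are non-empty, so the claim holds for $k=0$. Assume it for $k$, and fix $n$ and $\epsilon$. Take $R$ and $T$ from Lemma 3.1. Choose $n'>n$ such that $\operatorname{osc}_{\Omega_m}u\ge R$ for all $u\in\mathcal S_{n'}$. Let $s\mapsto(w_s,\beta_s)$ be a continuous odd map $\mathbb S^k\to\mathcal G(n',\epsilon/3)$.

For $\Lambda\ge0$, let $u_{s,\Lambda}\in\mathcal S_{n'}$ be the solution with data $\varphi_{n'}+\Lambda w_s$, and let $\alpha_{s,\Lambda}$ be its flux form. These depend continuously on $(s,\Lambda)$, and $u_{s,0}$ does not depend on $s$. For $\Lambda_0=3C'_{n'}/\epsilon$, Lemma 2.1 and Stokes' theorem give
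$$\int_{\Omega_{n'}}dw_s\wedge(\alpha_{s,\Lambda_0}-\beta_s)\ge-\epsilon/3 .$$
Therefore
$$\int_{\Omega_{n'}}(|dw_s|\,dA-dw_s\wedge\alpha_{s,\Lambda_0})\le\frac{2\epsilon}3,\qquad \int_Vdw_s\wedge\alpha_{s,\Lambda_0}\ge\int_V|dw_s|\,dA-\frac{2\epsilon}3\ge1-\epsilon .$$
So $(w_s,\alpha_{s,\Lambda_0})\in\mathcal G(n,\epsilon)$. Also, Lemma 3.1 gives $(T(u_{s,\Lambda}),\alpha_{s,\Lambda})\in\mathcal G(n,\epsilon)$ for every $\Lambda\ge0$. Consider the homotopy
$$(w_s,\beta_s)\ \leadsto\ (w_s,\alpha_{s,\Lambda_0})\ \leadsto\ (T(u_{s,\Lambda_0}),\alpha_{s,\Lambda_0})\ \leadsto\ (T(u_{s,0}),\alpha_{s,0}).$$
The first two steps are linear, and in the third $\Lambda$ decreases to $0$. By separate convexity the homotopy stays in $\mathcal G(n,\epsilon)$, and it ends at a constant map. Thus our map, restricted to $\Omega_n$, extends to the upper hemisphere of $\mathbb S^{k+1}$. Extending it oddly to the lower hemisphere proves the claim.

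Let $\zeta_1,\zeta_2,\dots$ be a sequence of compactly supported 1-forms that is dense in $L^1(\Omega)$. For large $k$, the claim and the Borsuk–Ulam theorem give $(w_k,\beta_k)\in\mathcal G(k,1/k)$ with
$$\int_{\Omega_k}\beta_k\wedge\zeta_i=0\qquad(i=1,\dots,k).$$
Then $\beta_k\rightharpoonup0$. By Lemma 3.2 the zero form calibrates a line, which is absurd. ∎

**Lemma 3.4.** *Suppose that $\varphi$ has no minimal extension. Let $u_k\in\mathcal S_{n_k}$, with $n_k\to\infty$ and $\alpha_{u_k}\rightharpoonup\alpha$. Then, for some $m$, a subsequence of the $\alpha_{u_k}$ gives the second entries of pairs as in Lemma 3.2. In particular, $\alpha$ calibrates a $\mu$-line.*

*Proof.* If the oscillation of $u_k$ were bounded on each $\Omega_m$, then Lemma 2.2(i)–(ii) and a diagonal argument would give a minimal extension. So it is unbounded on some $\Omega_m$. Apply Lemma 3.1 with $n\to\infty$ and $\epsilon\to0$ along a sufficiently sparse subsequence. ∎

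## 4. Existence of minimal Killing graphs over convex domains

We now prove Theorem 1.1. Assume for contradiction that $\varphi$ has no minimal extension.

### Cases (a) and (b)

In case (a), choose $m$ so that the given compact set meets $\overline\Omega$ only inside $\overline\Omega_m\setminus\Gamma_m$. In case (b), take any $m$. By Proposition 3.3 there are $u_n\in\mathcal S_n$ with bounded oscillation on $\Omega_{m+1}$. Along a subsequence, $\alpha_{u_n}\rightharpoonup\alpha$ on $\Omega$. By Lemma 2.2(ii), $\alpha=\alpha_u$ on $\Omega_m$ for some $u\in\mathcal S_m$. By Lemma 3.4, $\alpha$ calibrates a $\mu$-line $\gamma$.

In case (a), $\gamma$ has an arc in $\overline\Omega_m\setminus\Gamma_m$. This contradicts Lemma 2.2(iii).

In case (b), pass to the universal cover of $\overline\Omega$, where $\alpha=d\psi$ and $\psi$ is 1-Lipschitz. The lift of $\gamma$ minimizes distance. The cover is complete, with non-negative curvature and convex boundary. By the splitting theorem [BBI, Theorem 10.5.1], it is a flat product $I\times\mathbb R$, and we may assume $\gamma(t)=(0,t)$ and $\psi(0,t)=t$. Then
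$$|\psi(x,y)-t|\le\sqrt{x^2+(y-t)^2}\qquad\text{for all }t.$$
Letting $t\to\pm\infty$ gives $\psi=y$. So $|\alpha|\equiv1$, contradicting $|\alpha_u|<1$.

### Case (c)

Now $\Omega$ is geodesically convex. Fix $o\in\Omega$ and take $\Omega_n=\Omega\cap B(o,r_n)$ for generic radii $r_n\to\infty$. Write $\alpha_u=d\psi_u$, where $\psi_u$ is 1-Lipschitz and $\psi_u(o)=0$.

Let $\angle$ denote the angle at $o$. Visibility [EO] means that the geodesic segments subtending an angle at least $\ell>0$ at $o$ all meet a compact set depending only on $\ell$.

Parametrize each oriented line $\gamma\subset\overline\Omega$ so that $\gamma(0)$ is its closest point to $o$. Let $\gamma^\pm$ be its ideal endpoints, and call $|\gamma|=\angle(\gamma^-,\gamma^+)>0$ its *size*. For a 1-Lipschitz function $\psi$, put
$$\delta_t(\psi,\gamma)=2t-\psi(\gamma(t))+\psi(\gamma(-t)).$$
This is non-negative and non-decreasing in $t$.

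**Step 1.** *There is a non-decreasing function $\eta$, with $0<\eta(\ell)\le\ell/4$, such that the following holds. If $\psi$ is 1-Lipschitz on $\overline\Omega$, and $|\gamma_i|\ge\ell$ and $\delta_{1/\eta(\ell)}(\psi,\gamma_i)\le1$ for $i=1,2$, then $\angle(\gamma_1^+,\gamma_2^-)\ge\eta(\ell)$.*

Suppose that no value of $\eta$ works for some $\ell$. By visibility and compactness we get lines with $\gamma_1^+=\gamma_2^-$, and a function $\psi$ with $\delta_t(\psi,\gamma_i)\le1$ for all $t$. Then $\psi(\gamma_1(t))\to+\infty$ and $\psi(\gamma_2(-t))\to-\infty$. This is impossible, since asymptotic rays stay at bounded distance. A value that works for $\ell$ can be decreased, and it also works for larger $\ell$. So we may take $\eta(\ell)$ to be half the supremum of the values that work.

Put $t(\gamma)=1/\eta(\eta(|\gamma|)/2)$. We say that $\psi$ *controls* $\gamma$ if $\delta_{t(\gamma)}(\psi,\gamma)\le1$. A *chain* is a sequence of lines $\gamma_1,\dots,\gamma_r$ with $\gamma_i^+=\gamma_{i+1}^-$.

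**Step 2.** *If $\psi$ controls every line of a chain, then $\gamma_1^-\ne\gamma_r^+$.*

Let $\gamma_i$ be a line of largest size $\ell$ in the chain. We prove by induction on $r$ that all the other lines have size less than $\eta(\ell)/2$, and that
$$\ell/2\le\angle(\gamma_1^-,\gamma_r^+)\le2\ell.\tag{4.1}$$
This is clear for $r=1$. For $r>1$, let $\gamma_j$ be the largest of the other lines, with size $\ell'$. We assume $j>i$, the other case being symmetric.

By induction applied to $\gamma_{i+1},\dots,\gamma_j$, the lines strictly between $\gamma_i$ and $\gamma_j$ have size less than $\eta(\ell')/2$. By (4.1) for those lines, $\angle(\gamma_i^+,\gamma_j^-)<\eta(\ell')$. If $\ell'\ge\eta(\ell)/2$, then $t(\gamma_i)$ and $t(\gamma_j)$ are both at least $1/\eta(\ell')$. This contradicts Step 1. Hence $\ell'<\eta(\ell)/2$.

By induction, the subchains before and after $\gamma_i$ each have their two ends within an angle $\eta(\ell)\le\ell/4$. The triangle inequality gives (4.1).

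**Step 3: circuits.** Choose a point $q_j$ on each of the $J$ components of $\partial\Omega$. The segments $[o,q_j]$ divide $\overline\Omega$ into *sectors*. If $J\le1$ there is a single sector. A *circuit* is a finite cyclic sequence of lines in which the forward end of each line and the backward end of the next lie in the same sector.

Let $\mathcal K$ be the compact set of all locally uniform limits of sequences $\psi_{u_k}$, with $u_k\in\mathcal S_{n_k}$ and $n_k\to\infty$. We claim that for each $\psi\in\mathcal K$, the form $d\psi$ calibrates all the lines of some circuit.

Take the level sets given by Lemmas 3.4 and 3.2. Their essential components are arcs with endpoints on $\Gamma_{n_k}$. Since $w_k(q_j)=0\neq t_k$, as many of these arcs start in each sector as end in it. Consider an arc meeting $V$. If its endpoints lie in the same sector, we keep only this arc. Otherwise it belongs to a cycle of at most $J$ arcs, each joining two different sectors and so meeting the compact set $\bigcup_j[o,q_j]$.

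By Lemma 3.2(ii), these arcs subconverge to calibrated lines. Along the arcs $\psi_{u_k}$ increases at unit rate up to a small total error. So they cannot return to $\bigcup_j[o,q_j]$ outside a fixed parameter interval. Hence the sectors of their ends are preserved in the limit, and the claim follows.

**Step 4: a fixed point argument.** By Step 3 and compactness, there are circuits $\mathcal F_1,\dots,\mathcal F_N$ such that the functions
$$\rho_i(\psi)=\min_{\gamma\in\mathcal F_i}\bigl(1-\delta_{t(\gamma)}(\psi,\gamma)\bigr)^+$$
satisfy $\sum_i\rho_i>1/2$ on $\mathcal K$. So, for some large $m$, the $\rho_i$ depend only on the values on $\overline\Omega_m$, and $\sum_i\rho_i(\psi_u)>1/2$ for every $u\in\mathcal S_m$.

On the $j$-th component of $\partial\Omega$, choose a compact arc $I_j$ containing $q_j$ and all the points of that component lying in $\overline\Omega_m$. For large $n$, each line $\gamma$ of our circuits enters $\overline B(o,r_n)$ at a point $a_\gamma$ and leaves it at a point $b_\gamma$.

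If $\tilde\gamma$ follows $\gamma$ in a circuit, then $b_\gamma$ and $a_{\tilde\gamma}$ are joined by an arc of $\partial\Omega_n\setminus\bigcup_jI_j$. Adding the signed indicator functions of these arcs, we get piecewise constant functions $w_i$ on $\partial\Omega_n$. They vanish on $\bigcup_jI_j$ and satisfy
$$\int_{\partial\Omega_n}w_i\,d\psi=\sum_{\gamma\in\mathcal F_i}\bigl(\psi(a_\gamma)-\psi(b_\gamma)\bigr)$$
for every Lipschitz function $\psi$.

For $\lambda$ in the standard simplex of $\mathbb R^N$, let $u_\lambda$ be the solution on $\Omega_n$ with data $\varphi_n+\Lambda\sum_i\lambda_iw_i$. It restricts to an element of $\mathcal S_m$. By Brouwer's theorem, some $\lambda$ satisfies
$$\lambda_i=\frac{\rho_i(\psi_{u_\lambda})}{\sum_j\rho_j(\psi_{u_\lambda})}\qquad(i=1,\dots,N).$$
Let $\Lambda\to\infty$ along a subsequence. We obtain limits $\lambda^n$ and $\psi_n$. The function $\psi_n$ controls the set $\mathcal A$ of all lines in the circuits with $\lambda^n_i>0$. By Lemma 2.1, it maximizes
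$$Q(\psi)=\sum_i\lambda_i^n\sum_{\gamma\in\mathcal F_i}\bigl(\psi(a_\gamma)-\psi(b_\gamma)\bigr)$$
among the 1-Lipschitz functions on $\overline\Omega_n$.

As in Kantorovich duality, it follows that for each $\gamma\in\mathcal A$ there is $\gamma'\in\mathcal A$ with
$$\psi_n(a_{\gamma'})-\psi_n(b_\gamma)=\operatorname{dist}(b_\gamma,a_{\gamma'}).$$
Indeed, otherwise the function $\min\{\psi_n,\ \psi_n(b_\gamma)-\epsilon+\operatorname{dist}(b_\gamma,\cdot)\}$ would agree with $\psi_n$ at all the points $a_{\gamma'}$ for small $\epsilon>0$, and would have larger $Q$.

Finally let $n\to\infty$ along a subsequence on which $\mathcal A$ and the map $\gamma\mapsto\gamma'$ are constant and $\psi_n\to\psi$. Then $\psi$ controls $\mathcal A$. If $\gamma^+\ne\gamma'^-$, visibility shows that the segments $[b_\gamma,a_{\gamma'}]$ subconverge to a line from $\gamma^+$ to $\gamma'^-$. This line is calibrated by $d\psi$, hence controlled. The map $\gamma\mapsto\gamma'$ has a periodic orbit, so we obtain a closed chain of controlled lines. This contradicts Step 2 and completes the proof of Theorem 1.1. ∎

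**Remark 4.1.** The domains of [D, Theorem 3.4] satisfy (a). They are exhausted there by disks cut off by one geodesic arc (in a wedge) or two (in a strip). Each disk carries a minimal graph with value $+\infty$ on these arcs. Its flux form calibrates the arcs and no other curve, so a $\mu$-line cannot enter and leave the disk through the same arc. Thus there is no $\mu$-line in the wedge case, and in the strip case every $\mu$-line meets a fixed cross-section.

## 5. Non-existence results

The metric below contains infinitely many parallel minimizing rays separated by costly strips. This recalls minimal geodesics on tori [Ba]. Define
$$a(x)=1+\frac1{1+x^2},\qquad F(x,y)=1+e^{a(x)y}\sin^2(\pi x),\qquad S=\{y\ge|x|\}.$$
Let $0\le\chi\le1$ be smooth and even in $x$, equal to $1$ on $S$ and to $0$ on $\{y\le|x|-1\}$. Put
$$g=\chi\,(100\,dx^2+F^2dy^2)+(1-\chi)\,\frac{dx^2+dy^2}{16}.$$
This metric dominates a flat one, so it is complete. It is symmetric in $x$, so $\{x=0\}$ is a geodesic. We take $\mu\equiv1$.

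*Proof of Theorem 1.2.* We treat both parts together.

- In (a), $\theta=0$, and we intersect all sets with $\{x\ge0\}$. Replacing $u$ by $-u$, we assume that $u$ is a solution with $u(0,y)=-e^{3y}$.
- In (b), we take $\theta=b(x)e^{3y}dy$, where $b$ is smooth, $b'\ge0$ is supported in $[-1,1]$ and $b'(0)>0$. We assume that $u$ is an entire solution.

Write $\alpha_u=d\psi$, with $\psi$ 1-Lipschitz. Below, $C$ and $c$ are positive constants that may depend on $u$ and $k$, but not on $Y$.

For $x\ge0$, join $(x,x)$ horizontally to $(x+1,x)$, and then along a line of slope $1$ to $(1,0)$. This path has length at most $10+x/2$. Using the symmetric path for $x\le0$, we get
$$|\psi|\le C+|x|/2\quad\text{on }\partial S.\tag{5.1}$$

The function $L(\xi)=\sqrt{1-|\xi|^2}$ is concave, and $d\psi/L(d\psi)=*(du-\theta)$. So, if $f$ is Lipschitz and $|d\psi+df|\le1$,
$$\bigl(L(d\psi+df)-L(d\psi)\bigr)dA\le df\wedge(du-\theta).$$
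Integrating over a compact region $D$ with piecewise linear boundary gives
$$\int_D\bigl(L(d\psi+df)-L(d\psi)\bigr)dA\le\int_{\partial D}f\,(du-\theta)+\int_Df\,d\theta.\tag{5.2}$$
In (a), the boundary integral is defined by integration by parts, and is the limit of those for $D\cap\{x\ge\epsilon\}$. In both applications below, the restriction of $f$ to $\partial D\cap\partial S$ is uniformly bounded, uniformly Lipschitz and supported in a fixed compact set. Hence this part of the boundary contributes at most $C$.

**Comparison functions.** For an integer $k\ge0$ and $t\ge0$, let
$$h_t(x)=10\int_k^{\max\{|x|,k\}}\sqrt{1-F(s,t)^{-2}}\,ds,\qquad\Phi_{k,Y}=\max\{Y-y+h_0,\ y-Y+h_{Y/10}\}.$$
For large $Y$, the function $\Phi=\Phi_{k,Y}$ has the following properties on $S\cap\{y\le Y+11\}$:

1. $|d\Phi|\le1$;
2. $\Phi\ge Y+2|x|-C$ on $\partial S$;
3. $\Phi\ge y-Y+10(|x|-k)^+-Y^{-2}$;
4. $\Phi=|y-Y|$ for $|x|\le k$.

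For (1), note that $F$ is non-decreasing in $y$, so $|d(\pm y+h_t)|\le1$ for $y\ge t$. For $y\le Y/10$ the first entry of the maximum dominates, since $h_{Y/10}\le10|x|\le Y\le2(Y-y)$.

For (2), use $\sqrt{1-F(s,0)^{-2}}\ge\frac34\sin^2(\pi s)$, which gives $h_0\ge3|x|-C$.

For (3), use
$$10(|x|-k)^+-h_t(x)\le10\int_0^{|x|}\bigl(1+e^t\sin^2(\pi s)\bigr)^{-2}ds\le C(1+|x|)e^{-t/2}.$$
Property (4) is immediate.

Since $F(k,\cdot)\equiv1$, the function $s_k(y)=y-\psi(k,y)$ is non-decreasing for $y\ge k$.

**Step 1: $s_0$ is bounded.** Otherwise there are infinitely many integers $Y$ with $s_0(Y+1)-s_0(Y)\ge3\delta$, where $\delta=Y^{-2}$. On $D=S\cap\{y\le Y+1\}$ put
$$\phi=\psi(0,Y)-2\delta+\Phi_{0,Y},\qquad f=\min\{\phi-\psi,0\}.$$
By (1), $\psi+f=\min\{\psi,\phi\}$ is admissible in (5.2). On the top side of $D$, (3) gives
$$\psi(x,Y+1)\le\psi(0,Y)+1-3\delta+10|x|\le\phi(x,Y+1),$$
so $f=0$ there. Since $\psi(0,Y)\ge\psi(0,0)-Y$, property (2) and (5.1) give $|f|\le(C-|x|)^+$ on $\partial D\cap\partial S$.

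We have $f(0,Y)=-2\delta$, and $f$ is 2-Lipschitz. Hence $f\le-\delta$ on the rectangle $|x|\le\delta/40$, $|y-Y|\le\delta/4$.

In (a), the side $x=0$ contributes $3\int f(0,y)e^{3y}dy$ to (5.2). In (b), $\int_Df\,d\theta=\int_Df\,b'(x)e^{3y}dx\,dy$. In both cases the right-hand side of (5.2) is at most $C-c\,\delta^3e^{3Y}$. The left-hand side is at least $-\operatorname{Area}(D)\ge-CY^2e^{2Y}$. This is a contradiction for large $Y$.

**Step 2.** We have $|s_k(y)-s_{k-1}(y)|\le10$ for $y\ge k$. By Step 1, all the limits $\bar s_k=\lim_{y\to\infty}s_k(y)$ are finite. By (5.1), $\bar s_k\ge s_k(k)\ge k/2-C_0$, with $C_0$ independent of $k$. So we can fix $k\ge2$ with
$$0<2\varepsilon:=\bar s_k-\bar s_{k-1}\le10.$$
On $D=S\cap\{x\ge k-1,\ y\le Y+11\}$ we have $d\theta=0$. Put
$$\phi=Y-\bar s_{k-1}-\Phi_{k,Y},\qquad f=\max\{\phi-\psi,0\}.$$
On the side $x=k-1$, property (4) gives $\phi\le y-\bar s_{k-1}\le\psi$. On the top side, (3) gives
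$$\phi\le Y-10-\bar s_{k-1}-10(x-k)^+<Y+11-\bar s_k-10|x-k|\le\psi .$$
So $f=0$ on these two sides. On $\partial D\cap\partial S$, property (2) and (5.1) give $f\le(C-x)^+$. Therefore (5.2) yields
$$\int_{D\cap\{f>0\}}\bigl(L(d\phi)-L(d\psi)\bigr)dA\le C.\tag{5.3}$$

The part of $D$ with $x\ge k$ has area at most $CY^2e^{a(k)Y}$, and the integrand is at least $-1$.

In the strip $k-1<x<k$ we have $\phi_x=0$ and $|d\phi|=1/F$. Thus $L(d\phi)\ge1-F^{-2}$, and $L(d\psi)\le1-f_x^2/200$ where $f>0$. Since $dA=10F\,dx\,dy$, (5.3) implies
$$\int_{D\cap\{x<k\}}Ff_x^2\,dx\,dy\le CY^2e^{a(k)Y}.\tag{5.4}$$

For large $Y$ and $y\in[Y-1,Y]$, we have $f(k-1,y)=0$ and $f(k,y)=s_k(y)-\bar s_{k-1}\ge\varepsilon$. Also $|f_x|\le10$ in the strip. So, with $\eta=\varepsilon/40$, the function $f(\cdot,y)$ increases by at least $\varepsilon/2$ across $[k-1+\eta,\,k-\eta]$. On this interval $F\ge c\,e^{a(k-\eta)Y}$.

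By the Cauchy–Schwarz inequality, the left-hand side of (5.4) is at least $c\,e^{a(k-\eta)Y}$. Since $a(k-\eta)>a(k)$, this is a contradiction for large $Y$. ∎

*Proof of Corollary 1.3.* We use Calabi's duality, in the form given in [DLM]. Take $\mu\equiv1$ and choose $\theta$ with $d\theta=2H\,dA$. The relation $\alpha_u=d\psi$ is equivalent to $|d\psi|<1$ together with
$$\frac{*d\psi}{\sqrt{1-|d\psi|^2}}=\theta-du .$$
Since $M$ is simply connected, entire minimal graphs therefore correspond to entire spacelike solutions of
$$\operatorname{div}\frac{\nabla\psi}{\sqrt{1-|\nabla\psi|^2}}=2H.$$
Apply Theorem 1.1(b)–(c) with $\Omega=M$, and Theorem 1.2(b). ∎

## 6. A Collin–Krust type estimate with optimal constant

We return to the metric $ds_M^2$, and write $Gu=\nabla u-\theta^\sharp$ and $W_u=\sqrt{1+\mu^2\|Gu\|^2}$. For two graphs $u$ and $v$ put
$$z=u-v,\qquad X=\frac{\mu^2Gu}{W_u}-\frac{\mu^2Gv}{W_v},\qquad\kappa=\frac{2\mu^2}{W_u+W_v}.$$
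Then $\operatorname{div}X=2\mu(H_u-H_v)$. By [DMN, Lemma 2.7],
$$\langle X,\nabla z\rangle=\tfrac12(W_u+W_v)\|N_u-N_v\|^2\ge\|X\|^2/\kappa,$$
where $N_u$ and $N_v$ are the upward unit normals.

Capacity methods for equations of this type go back to Miklyukov [Mi]. The proof below is a form of Picone's inequality.

**Theorem 6.1.** *Let $\Omega\subset M$ be any domain. Let $u,v\in C^\infty(\Omega)\cap C^0(\overline\Omega)$ satisfy $H_u\ge H_v$ and $u>v$ in $\Omega$, and $u=v$ on $\partial\Omega$. Let $t>0$ be a regular value of $z$, let $K\subset M$ be compact, and put*
$$\mathrm{Fl}=\int_{K\cap\{z=t\}}\frac{\langle X,\nabla z\rangle}{\|\nabla z\|}.$$
*Then every compactly supported Lipschitz function $\eta$ on $M$ with $\eta=1$ on $K$ satisfies*
$$\mathrm{Fl}\le\Bigl(\sup_{\Omega\cap\operatorname{supp}\eta}z\Bigr)\int_\Omega\kappa\|\nabla\eta\|^2 .$$

*Proof.* Let $m$ exceed the supremum, and put $P=m/(m-z)\ge1$ on $\Omega\cap\operatorname{supp}\eta$. Then $\nabla P=P^2\nabla z/m$, so
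$$\operatorname{div}(\eta^2PX)\ge\frac{\eta^2P^2\|X\|^2}{m\kappa}-2|\eta|P\|X\|\|\nabla\eta\|\ge-m\kappa\|\nabla\eta\|^2 .$$
Integrate over $\{z>t\}$. The boundary term is at most $-\mathrm{Fl}$. Now let $m$ decrease to the supremum. ∎

Suppose that $M$ is complete. Take $K=\overline B_p(r_0)$ large enough to contain an arc of $\{z=t\}$, so that $\mathrm{Fl}>0$. Write $\Lambda(r)=\Omega\cap\partial B_p(r)$. Optimizing over functions $\eta$ of the distance to $p$, and using the maximum principle, we get
$$\sup_{\Lambda(r)}(u-v)\ \ge\ \mathrm{Fl}\int_{r_0}^r\Bigl(\int_{\Lambda(s)}\kappa\Bigr)^{-1}ds\qquad\text{for all }r>r_0 .$$
The co-area formula holds for Lipschitz functions, so no hypothesis on the cut locus is needed. Since $\kappa\le\min\{\mu^2,\,2\mu^2/W_v\}$, this contains both Collin–Krust type theorems of [D, §4], with an explicit constant.

The constant is optimal. For the half-catenoid $u=\operatorname{arccosh}r$ and $v=0$ in $\mathbb R^3$, we have $\mathrm{Fl}=2\pi$ and $\kappa\to1$, so both sides are asymptotic to $\log r$.
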